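# SHARP THRESHOLDS FOR NO ARBITRAGE WITHOUT SEMIMARTINGALES

Claude

*Autonomous unpublished manuscript*

We determine how large an adapted perturbation of a martingale can be before simple trading produces arbitrage. Size is measured by the tail of a Hölder norm in the clock of the martingale. We obtain three sharp thresholds, two for trading with a minimal waiting time and one for trading without it. The martingale may be multidimensional and may jump, and the perturbation may depend on it arbitrarily.

**1. Introduction.** In 2009, Jarrow, Protter and Sayit [10] found a large supply of price processes which need not be semimartingales, and so may violate the NFLVR condition of [6], but which offer no arbitrage to an investor who must wait a fixed time between trades. Cheridito [4] had introduced this restriction for fractional Brownian motion. The main theorem of [10] concerns $X=S+V$, where $S$ is a continuous real semimartingale satisfying NFLVR and $V$ is adapted and càdlàg. It excludes arbitrage under three assumptions: $V$ is bounded on compact intervals, $[S,S]_t$ is bounded for each $t$, and $[S,S]_{t+h}-[S,S]_t\ge\delta(h)>0$ with $\delta$ nonrandom. Examples in [10] show that the first and third cannot simply be deleted, but they do not identify the right conditions.

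Subsequently Sayit [17] gave a criterion for several assets, and Bayraktar and Sayit [1] treated strict local martingales. Bender, Sottinen and Valkeila [3] derived absence of arbitrage from the conditional full support property of [8]. Pakkanen [13] verified that property for Itô processes with bounded quadratic variation, under exponential moment conditions on the drift and the inverse volatility; see [9] for uniformly elliptic models in several dimensions. Bender [2] characterized absence of arbitrage when there is no waiting time, and established it for models with an *independent* Hölder perturbation. Peyre [14] settled the same question for fractional Brownian motion. To our knowledge, the optimal size of a dependent perturbation has not been determined, with or without a waiting time.

We need two definitions. Throughout, $X$ is an $\mathbb R^d$-valued càdlàg process, adapted to a filtration $\mathbb F$ satisfying the usual hypotheses.

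DEFINITION 1. The class $\mathcal S$ of simple strategies consists of the processes $H=\sum_{j=1}^{n-1}g_j1_{(\tau_j,\tau_{j+1}]}$, where $\tau_1\le\dots\le\tau_n$ are bounded stopping times and $g_j$ is an $\mathcal F_{\tau_j}$-measurable vector. We write $H\in\mathcal S^h$ if $\tau_{j+1}\ge\tau_j+h$ for all $j$. The *Cheridito class* is $\Pi=\bigcup_{h>0}\mathcal S^h$. We call $H$ an *arbitrage* if $(H\cdot X)_\infty$ is a.s. nonnegative and not a.s. zero, and *admissible* if $H\cdot X$ is bounded below by a constant.

DEFINITION 2. A *decomposition* of $X$ on $[0,T]$ consists of a measure $Q\sim P$ and a representation $X=S+V$ in which $S$ is a càdlàg $Q$-martingale on $[0,T]$. For a unit vector $\xi$, put $C^\xi=\xi^\top[S,S]^c\xi$. A finite random variable $K\ge0$ is a *modulus* for a given set of lags if, for some constant $r\in(0,\infty)$, almost surely
$$|\xi\cdot(V_t-V_s)|\le K\sqrt{(C^\xi_t-C^\xi_s)\wedge r}\tag{1}$$
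for all unit vectors $\xi$ and all $0\le s<t\le T$ with $t-s$ in that set.

If $[S,S]^c_T$ is bounded, the truncation in (1) is void for large $r$. In our main result the decomposition and the modulus may depend on $h$ and $T$.

THEOREM 1. (a) *Suppose that for all $h,T>0$ there is a decomposition on $[0,T]$ having a modulus $K$ for the lags $\ge h$ such that, as $x\to\infty$,*
$$Q(K>x)=o\big(x^{-1}e^{-x^2/2}\big).\tag{2}$$
*Then $X$ has no arbitrage in $\Pi$.*

(b) *Suppose that each of these decompositions also satisfies, for some constant $\delta>0$,*
$$C^\xi_{t+h}-C^\xi_t\ge\delta\qquad\text{for all } t\le T-h \text{ and } |\xi|=1.\tag{$*$}$$
*Then (2) can be relaxed to*
$$Q(K>x)=o\big(xe^{-x^2/2}\big).\tag{3}$$

(c) *Suppose that for every $T>0$ there are $\eta>0$ and a decomposition on $[0,T]$ having a modulus $K$ for the lags $\le\eta$ such that*
$$Q(K>x)\le e^{-x^2/2+o(x)}.\tag{4}$$
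*Then $X$ has no arbitrage in $\mathcal S$.*

*If $S$ is only a $Q$-local martingale, all three statements remain true for admissible strategies.*

THEOREM 2. *In (2) and (3), $o$ cannot be replaced by $O$. In (4), $o(x)$ cannot be replaced by $\varepsilon x$ for any $\varepsilon>0$. This is so even for $d=1$, continuous $S$ and $V$, bounded $[S,S]_T$, and admissible strategies.*

The theorem of [10] is contained in the case of bounded $K$, since its assumptions make $S$ a true martingale under an equivalent measure. Under the hypotheses which [10] places on $S$, the sharp condition on $V$ is (3), and the three-dimensional Bessel process lies exactly on the threshold. Parts (a) and (c) impose no deterministic bound on the quadratic variation, from above or below.

The condition $E_Qe^{K^2/2}<\infty$ is sufficient in all three parts (Remark 1). If $d=1$, $S$ is continuous with bounded quadratic variation, and $V=\int\theta\,d[S,S]$, then $K=(\int_0^T\theta^2d[S,S])^{1/2}$ is a modulus by the Cauchy–Schwarz inequality. We then recognize Novikov's condition [12]. Theorem 1 thus carries that condition, with its constant $1/2$, over to perturbations of infinite variation.

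These results are optimal as conditions on the tail of $K$. We do not claim that every arbitrage-free process has such a decomposition, and (1) leaves no room for a perturbation when $S$ is purely discontinuous.

Theorem 1 is proved in Section 2. Section 3 contains the proof of Theorem 2 and some applications. Section 4 returns to bounded $V$, and replaces the boundedness of $[S,S]$ by a necessary and sufficient condition.

**2. Theorems.** We first reduce the problem to a single trade, as in [10, Lemma 1]. A *winning trade* consists of bounded stopping times $\sigma\le\tau$, an event $\Lambda\in\mathcal F_\sigma$ of positive probability, and an $\mathcal F_\sigma$-measurable unit vector $\xi$, such that the gain
$$G_t=\xi\cdot(X_{(\sigma+t)\wedge\tau}-X_\sigma)$$
satisfies $G_\infty\ge0$ a.s. on $\Lambda$ and $P(\Lambda\cap\{G_\infty>0\})>0$.

LEMMA 1. *If $H\in\mathcal S$ is an arbitrage, there is a winning trade with $(\sigma,\tau)=(\tau_j,\tau_{j+1})$ for some $j$. If $H$ is admissible, $G$ can be taken bounded below on $\Lambda$.*

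PROOF. Put $w_j=(H\cdot X)_{\tau_j}$, and let $j$ be the first index for which $w_{j+1}$ is nonnegative and not a.s. zero. Either $w_j=0$ a.s., and we set $\Lambda_0=\Omega$, or $P(w_j<0)>0$, and we set $\Lambda_0=\{w_j<0\}$. In both cases $1_{\Lambda_0}g_j\cdot(X_{\tau_{j+1}}-X_{\tau_j})$ is nonnegative and not a.s. zero. On $\Lambda_0$ we also have $g_j\cdot(X_t-X_{\tau_j})\ge(H\cdot X)_t$ for $t\in[\tau_j,\tau_{j+1}]$. Take $\Lambda=\Lambda_0\cap\{|g_j|>1/k\}$ with $k$ large, and $\xi=g_j/|g_j|$ on $\Lambda$. □

The next three lemmas are stated on an arbitrary filtered probability space. Call a real càdlàg local martingale $Y$ *tame* if $Y_0=0$, $Y$ is constant after some fixed time, and for each $\lambda>0$ the variables $e^{\lambda Y_\rho}$, with $\rho$ ranging over all stopping times, are uniformly integrable. We write $A=[Y,Y]^c$.

LEMMA 2. *If $Y$ is tame, $\rho$ is a stopping time, $\lambda>0$ and $r\in(0,\infty]$, then*
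$$E\exp\{\lambda Y_\rho-\tfrac12\lambda^2(A_\rho\wedge r)\}\ge1.$$

PROOF. Let $Z=\exp\{\lambda Y-\frac12\lambda^2(A\wedge r)\}$. By Itô's formula,
$$Z=1+\lambda\int Z_-\,dY+\frac{\lambda^2}2\int Z_-\,d(A-A\wedge r)+\sum Z_-\big(e^{\lambda\Delta Y}-1-\lambda\Delta Y\big).$$
The last two terms are nonnegative. Hence $EZ_{\rho\wedge\rho_n}\ge1$ along a localizing sequence $(\rho_n)$ for the stochastic integral. Since $Z\le e^{\lambda Y}$, we may pass to the limit. □

We will integrate this inequality in $\lambda$. This is the method of mixtures of Robbins and Siegmund [16], which is used in [5] to bound self-normalized martingales from above. Here it provides lower bounds.

For a random variable $K\ge0$ and $\mu>0$, put
$$m(\mu)=Ee^{\mu K-\mu^2/2}=e^{-\mu^2/2}+\mu\int_0^\infty e^{-(x-\mu)^2/2}\,e^{x^2/2}P(K>x)\,dx.$$
This formula shows that the tail bounds (2), (3) and (4) imply, respectively,
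$$m(\mu)=o(1),\qquad m(\mu)=o(\mu^2),\qquad m(\mu)\le e^{o(\mu)}\qquad(\mu\to\infty).$$
Note also that (2) implies (3), and (3) implies (4).

LEMMA 3. *Let $Y$ be tame, let $r<\infty$, and put $a=A_\infty\wedge r$.*

(i) *If $m(\mu)\to0$ and $Y_\infty\le K\sqrt a$ a.s., then $a=0$ and $Y_\infty=0$ a.s.*

(ii) *If $m(\mu)\le e^{o(\mu)}$, there is no constant $c>0$ such that $Y_\infty\le K\sqrt a-c$ a.s.*

PROOF. (i) By Lemma 2, for every $b>1$,
$$1\le\frac1{\log b}\,E\int_1^b e^{\lambda Y_\infty-\lambda^2a/2}\,\frac{d\lambda}\lambda.\tag{5}$$
On $\{a=0\}$ we have $Y_\infty\le0$. By dominated convergence, the contribution of this event to (5) tends to $P(a=0,Y_\infty=0)$ as $b\to\infty$.

On $\{a>0\}$, substitute $\mu=\lambda\sqrt a$ and treat $\mu<1$ and $\mu\ge1$ separately. The integral in (5) is at most
$$e^K\min\{\log b,\ \log^+(a^{-1/2})\}+\int_1^{1+b\sqrt r}e^{\mu K-\mu^2/2}\,\frac{d\mu}\mu.$$
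The first term has expectation $o(\log b)$ on $\{a>0\}$, by dominated convergence. So does the second, because $m(\mu)\to0$. Thus $P(a=0,Y_\infty=0)=1$.

(ii) If such a $c$ existed, Lemma 2 would give $e^{c\lambda}\le Ee^{\lambda K\sqrt a-\lambda^2a/2}$. Integrate against $d\lambda/\lambda$ over $[L,2L]$. The same substitution yields
$$e^{cL}\log2\le Ee^K\log2+\int_1^{1+2L\sqrt r}m(\mu)\,\frac{d\mu}\mu\le e^{o(L)},$$
which is false for large $L$. □

The next lemma accounts for the factor $x^2$ between (2) and (3). A bound which holds throughout an interval is more costly than a bound at a single time.

LEMMA 4. *Let $Y$ be tame and let $h,\delta,r\in(0,\infty)$. Suppose that, almost surely, $A_{2h}-A_h\ge\delta$ and*
$$Y_t\le K\sqrt{A_t\wedge r}\qquad\text{for all }t\in[h,2h].$$
*Then $P(K>x)$ is not $o(xe^{-x^2/2})$.*

PROOF. Suppose it is, so that $m(\mu)=o(\mu^2)$. Put $u_j=j\delta/2$, fix $J$ with $u_J\ge2r$, and consider the partition
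$$\Lambda_j=\{u_{j-1}\le A_h<u_j\}\quad(1\le j\le J),\qquad\Lambda_\infty=\{A_h\ge u_J\}.$$
On $\Lambda_j$, the continuous process $A$ crosses $[u_j,u_{j+1}]$ during $[h,2h]$. Define a stopping time $\alpha$ by $\alpha=\inf\{t\ge h:A_t\ge u_j\}$ on $\Lambda_j$ and $\alpha=h$ on $\Lambda_\infty$.

Let $\kappa=(1+1/J)^{1/6}$. For $L>0$, put $x_j=\kappa^2L\sqrt{u_j}$. Then
$$\lambda\sqrt{u_j}\le x_j/\kappa,\qquad\lambda\sqrt{u_{j+1}}\ge\kappa x_j\qquad\text{for }\lambda\in[L,\kappa L],\ 1\le j\le J.\tag{6}$$
Define
$$F(u,y)=\int_L^{\kappa L}e^{\lambda y-\lambda^2u/2}\,d\lambda.$$
This function is increasing and convex in $y$, and it satisfies
$$F_u+\tfrac12F_{yy}=0,\qquad F_y\le\kappa LF,\qquad F(u,x\sqrt u)\le\sqrt{2\pi/u}\;e^{x^2/2}.\tag{7}$$
Lemma 2 gives $EF(A_\alpha,Y_\alpha)\ge(\kappa-1)L$. We obtain a contradiction by showing that this expectation is $o(L)$ as $L\to\infty$.

We will use the following inequality twice. If $U\le K$, $x>0$ and $(\mu-x)(U-x)\le0$, then
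$$e^{\mu U-\mu^2/2}\le e^{-(\mu-x)^2/2}\,e^{xK-x^2/2}.\tag{8}$$
Indeed, $\mu U-\mu^2/2=xU-x^2/2+(\mu-x)(U-x)-(\mu-x)^2/2$.

On $\Lambda_\infty$ we have $Y_\alpha\le K\sqrt r$ and $A_\alpha\ge2r$. This event therefore contributes at most $\int_L^{\kappa L}e^{-\lambda^2r/2}m(\lambda\sqrt r)\,d\lambda$, which tends to zero.

Now fix $j\le J$ and write $x=x_j$, a constant multiple of $L$. On $\Lambda_j\cap\{Y_\alpha\ge x\sqrt{u_j}\}$, apply (8) with $U=Y_\alpha/\sqrt{u_j}$ and $\mu=\lambda\sqrt{u_j}$. By (6), this event contributes at most
$$\kappa L\,m(x)\exp\{-\tfrac12(1-1/\kappa)^2x^2\}\longrightarrow0.\tag{9}$$

There remains the event $\Lambda_j'=\Lambda_j\cap\{Y_\alpha<x\sqrt{u_j}\}$. On it, let
$$\rho=\inf\{t\ge\alpha:Y_t\ge x\sqrt{A_t}\ \text{ or }\ A_t\ge u_{j+1}\}\in(\alpha,2h].$$
To control a possible overshoot, let $\tilde F(u,\cdot)$ equal $F(u,\cdot)$ up to $y=x\sqrt u$, and continue it by its tangent line beyond that point. Then $\tilde F$ is convex in $y$, and $0\le\tilde F\le F$. For $t\in[\alpha,\rho]$, Itô's formula and (7) give
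$$\begin{aligned}\tilde F(A_t,Y_t)={}&F(A_\alpha,Y_\alpha)+\int_\alpha^tF_y(A_s,Y_{s-})\,dY_s\\&+\sum_{\alpha<s\le t}\big\{\tilde F(A_s,Y_s)-F(A_s,Y_{s-})-F_y(A_s,Y_{s-})\Delta Y_s\big\}.\end{aligned}$$
This is Itô's formula for $F$, except that at $t=\rho$ the left side and the last summand have been reduced by the same amount. Since $Y_{s-}\le x\sqrt{A_s}$ on $(\alpha,\rho]$, convexity of $\tilde F$ makes every summand nonnegative. Localizing, and using tameness together with $\tilde F(u,y)\le\kappa L(1+e^{\kappa Ly})$, we get
$$E[F(A_\alpha,Y_\alpha);\Lambda_j']\le E[\tilde F(A_\rho,Y_\rho);\Lambda_j'].$$

Put $U=Y_\rho/\sqrt{A_\rho}$, so that $U\le K$. If $U<x$, then $A_\rho=u_{j+1}$. By (6) and (8) with $\mu=\lambda\sqrt{u_{j+1}}$, this case contributes at most the quantity in (9). If $U\ge x$, then (7) gives
$$\tilde F(A_\rho,Y_\rho)\le c\,e^{x^2/2}\{1+x(K-x)\}1_{\{K\ge x\}},$$
with $c$ independent of $L$. The expectation of the right side is
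$$c\,e^{x^2/2}\Big\{P(K\ge x)+x\int_x^\infty P(K>y)\,dy\Big\}=o(x)=o(L).$$
Summing over the finitely many $j$ completes the proof. □

In parts (b) and (c) below, we distinguish trades whose gain can become negative from those whose gain cannot. This distinction is due to Bender [2].

PROOF OF THEOREM 1. Suppose $H$ is an arbitrage whose trading times are bounded by $T$. In (a) and (b), choose $h$ with $H\in\mathcal S^{3h}$, and use the decomposition given for $h$ and the horizon $T+h$. In (c), use the decomposition given for $T$. In that case, also insert the trading times $(\tau_j+i\eta)\wedge\tau_{j+1}$, so that no holding period exceeds $\eta$. Lemma 1 provides a winning trade.

We attach the following objects to any winning trade with $\tau\le T$ whose length $\tau-\sigma$ is at least $h$ in (a) and (b), or at most $\eta$ in (c). Work under $Q(\cdot\mid\Lambda)$ in the filtration $(\mathcal F_{\sigma+t})$. The conditioning multiplies the tail of $K$ by at most a constant. Put
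$$Y_t=-\xi\cdot(S_{(\sigma+t)\wedge\tau}-S_\sigma),\qquad D_t=\xi\cdot(V_{(\sigma+t)\wedge\tau}-V_\sigma).$$
Then $G=D-Y$ and $A_t=C^\xi_{(\sigma+t)\wedge\tau}-C^\xi_\sigma$. With $a=A_\infty\wedge r$, (1) gives
$$|D_\infty|\le K\sqrt a,\qquad Y_\infty\le K\sqrt a-G_\infty.\tag{10}$$

We check that $Y$ is tame; note that $K$ has all exponential moments. If $S$ is a martingale, then $Y_\infty\le K\sqrt r$. By optional sampling and Jensen's inequality, $e^{\lambda Y_\rho}$ is dominated by a conditional expectation of $e^{\lambda K\sqrt r}$, which suffices.

If $S$ is a local martingale and $H$ is admissible, we have $G\ge-c_0$ for a constant $c_0$. Moreover $\sup_t|D_t|\le2K\sqrt r$. In (c) this is immediate from (1), and in (a) and (b) it follows by comparing both values of $V$ with $V_{T+h}$. Hence $Y\le2K\sqrt r+c_0$, and again $Y$ is tame.

(a) By (10) and Lemma 3(i), $a=Y_\infty=0$. Then $D_\infty=0$, so $G_\infty=0$. This contradicts the definition of a winning trade.

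(b) We claim that $G\ge0$ on $[0,2h]$. Otherwise, by right continuity, there are $t\le2h$ and $c>0$ for which $\Lambda'=\Lambda\cap\{G_t\le-c\}$ has positive probability. Holding $\xi$ from $(\sigma+t)\wedge\tau$ until $\tau$ on $\Lambda'$ is then a winning trade. Its length is at least $h$, its final gain is at least $c$, and its gain is bounded below if $G$ is. For this new trade, (10) contradicts Lemma 3(ii). The claim follows.

Consequently $Y_t\le D_t\le K\sqrt{A_t\wedge r}$ for $t\in[h,2h]$. Also $A_{2h}-A_h\ge\delta$ by $(*)$. This contradicts Lemma 4.

(c) The argument for the claim in (b) now works for every $t$, since a shortened trade still has length at most $\eta$. Thus $Y\le D$ at all times. By (1), $D$ is continuous. For $k\in\mathbb N$, let
$$\rho_k=\inf\{t:D_t>k\sqrt{A_t\wedge r}\}.$$
Then $Y_{\rho_k}\le k\sqrt{A_{\rho_k}\wedge r}$. Apply Lemma 3(i) to the tame process $Y^{\rho_k}$, with the constant $k$ in place of $K$. We obtain $A_{\rho_k}=Y_{\rho_k}=0$. Since $\rho_k=\infty$ on $\{K\le k\}$, it follows that $a=Y_\infty=0$ a.s. As in (a), this is a contradiction. □

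REMARK 1. If $E_Qe^{K^2/2}<\infty$, then (3) and (4) hold. Also $m(\mu)=E_Q[e^{K^2/2}e^{-(K-\mu)^2/2}]\to0$, which is the only consequence of (2) used in part (a).

**3. Examples.** The first three examples prove Theorem 2. In all of them $Q=P$, $d=1$ and $r=T$. We write $B$ for an $\mathbb F$-Brownian motion and $\bar\Phi$ for the standard normal tail.

EXAMPLE 1. Let $\zeta=\inf\{t>0:B_t+t^{1/4}\le0\}$, which is positive by the law of the iterated logarithm. Take $S_t=B_{t\wedge\zeta}$ and $V_t=(t\wedge\zeta)^{1/4}$. Then $X\ge0=X_0$, and $1_{(0,t]}$ is an admissible arbitrage in $\Pi$ for small $t$. This kind of arbitrage appears in [2, 3]; we compute its modulus.

For $0\le u\le v$ with $v>0$,
$$v^{1/4}-u^{1/4}\le v^{1/4}(1-u/v)\le v^{-1/4}\sqrt{v-u}.$$
Hence $K=(h\wedge\zeta)^{-1/4}$ is a modulus for the lags $\ge h$. For large $x$, scaling and symmetry give
$$P(K>x)\le P\big(B_u\ge xu^{1/4}\text{ for some }u\in(0,1]\big).$$
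Divide $(0,1]$ at the points $e^{-j/x^2}$, $j\ge0$. By the reflection principle, the $j$th interval contributes at most $2\bar\Phi(z_j)$, where $z_j=xe^{(j-1)/(4x^2)}$. We have $z_j\ge x/2$ and $z_j^2\ge x^2+(j-1)/2$. Therefore
$$P(K>x)\le4x^{-1}e^{-x^2/2}\sum_{j\ge0}e^{-(j-1)/4}=O\big(x^{-1}e^{-x^2/2}\big).$$
So (2) is sharp, and $(*)$ cannot be omitted from part (b).

The other two examples use the three-dimensional Bessel process started at a constant $R_0\ge0$,
$$R_t=R_0+B_t+I_t,\qquad I_t=\int_0^t\frac{ds}{R_s}.$$

LEMMA 5. *For $0\le h\le T$, let $N_h$ be the supremum of $(I_t-I_s)/\sqrt{t-s}$ over $0\le s<t\le T$ with $t-s\ge h$. If $h>0$, then $P(N_h>x)=O(xe^{-x^2/2})$. If $R_0>0$, then $P(N_0>x)=O(e^{-x^2/2})$.*

PROOF. Put $M_\lambda=\sup_{0\le s\le t}\{\lambda(I_t-I_s)-\lambda^2(t-s)/2\}$. We first show that, for an absolute constant $c$,
$$P(M_\lambda>y)\le c\,e^{-y}\min\{1,\ 2/(\lambda R_0)\},\qquad y>0.\tag{11}$$
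By scaling we may take $\lambda=1$. The function $f(t)=I_t-t/2$ decreases while $R>2$. In bounding a positive increment $f(t)-f(s)$, we may therefore assume that $R_s\le2$ and $R_t\le2$.

Let $\sigma_0=\inf\{u:R_u\le2\}$ and $\sigma_{n+1}=\inf\{u\ge\sigma_n+1:R_u\le2\}$. Then $s\in[\sigma_n,\sigma_n+1)$ for some $n$, and
$$f(t)-f(s)\le\tfrac12+f(t)-f(\sigma_n)\le\tfrac52+\sup_{u\ge0}\{B_{\sigma_n}-B_{\sigma_n+u}-u/2\}.$$
Given $\sigma_n<\infty$, the supremum has the standard exponential law. We have $P(\sigma_0<\infty)=\min\{1,2/R_0\}$. By transience, there is an absolute constant $q>0$ such that, from any starting point in $[0,2]$, the process stays above $2$ after time $1$ with probability at least $q$. Thus $P(\sigma_n<\infty)\le(1-q)^nP(\sigma_0<\infty)$. Summing over $n$ gives (11).

Now let $x>1$ and $\lambda_k=xT^{-1/2}e^{k/x}$. Suppose $I_t-I_s>x\sqrt u$, where $u=t-s\le T$. For $k=\lfloor\frac x2\log(T/u)\rfloor$ we have $0\le x-\lambda_k\sqrt u\le1$, and so
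$$M_{\lambda_k}>\tfrac12x^2-\tfrac12(x-\lambda_k\sqrt u)^2\ge\tfrac12(x^2-1).$$
If $u\ge h>0$, only $O(x)$ values of $k$ occur, and (11) gives the first assertion. If $R_0>0$, then $\sum_{k\ge0}2/(\lambda_kR_0)\le4\sqrt T/R_0$, and (11) gives the second. □

EXAMPLE 2. Let $R_0=0$ and $X=R$, with $S=B$ and $V=I$. Condition $(*)$ holds, and by Lemma 5 the modulus $N_h$ has tail $O(xe^{-x^2/2})$ for all $h$ and $T$. Yet $1_{(0,1]}$ is an admissible arbitrage in $\Pi$. So (3) is sharp.

EXAMPLE 3. Given $\varepsilon>0$, take $0<R_0<\varepsilon$ and $X_t=R_t+R_0(t\wedge1)$, with $S=R_0+B$. Then $K=N_0+R_0$ is a modulus for all lags. By Lemma 5, $P(K>x)\le e^{-x^2/2+\varepsilon x}$ for large $x$. Yet $X_1-X_0=R_1>0$, so $1_{(0,1]}$ is an admissible arbitrage. This completes the proof of Theorem 2.

If the term $R_0(t\wedge1)$ is removed, (4) holds. Theorem 1(c) then recovers the result of Delbaen and Schachermayer [7] that the Bessel process with $R_0>0$ has no simple arbitrage, although it has no equivalent local martingale measure.

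We turn to applications, all with $d=1$. We use the Gaussian concentration inequality [11, Chapter 3]: if a separable centered Gaussian family is a.s. bounded and has maximal variance $v>0$, then the supremum of its absolute values has tail at most $\exp\{-x^2/(2v)+O(x)\}$.

EXAMPLE 4. Let $S$ be a $Q$-martingale satisfying $(*)$ for all $h$ and $T$, and put $V_T^*=\sup_{t\le T}|V_t|$. A constant multiple of $V_T^*$ is a modulus for the lags $\ge h$. Hence $S+V$ has no arbitrage in $\Pi$ provided that
$$E_Q\exp\{\lambda(V^*_T)^2\}<\infty\qquad\text{for all }\lambda,T>0.\tag{12}$$
One small value of $\lambda$ for each $T$ is not enough, as the next example shows.

EXAMPLE 5. Let $\ell_t=\sup_{s\le t}(-B_s)$ and $X=B+c\ell$ with $c\ge0$. For $c\ge1$ there is an arbitrage in $\Pi$; the case $c=1$ is, in law, Example 4 of [10]. On the other hand, $\ell_t-\ell_s\le\sup_{s\le u\le t}(B_s-B_u)$. So for the lags $\ge h$ there is a modulus which is $c$ times a Gaussian supremum of maximal variance $1$. Thus $X$ has no arbitrage in $\Pi$ if and only if $c<1$.

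EXAMPLE 6. Let $X$ be continuous and adapted, with $(X,B)$ jointly centered Gaussian. Suppose that
$$\gamma(s,t)=\operatorname{Cov}(X_t-X_s,\,B_t-B_s)>0\qquad\text{for all }s<t.$$
Take $S=cB$, $V=X-cB$ and $r=c^2T$. Then
$$\operatorname{Var}\Big(\frac{V_t-V_s}{c\sqrt{t-s}}\Big)=1-\frac{2\gamma(s,t)}{c(t-s)}+\frac{\operatorname{Var}(X_t-X_s)}{c^2(t-s)}.$$
For large $c$, this is at most some $v<1$ on the compact set of pairs $s,t\in[0,T]$ with $t-s\ge h$. Hence (2) holds. It continues to hold if we add to $X$ any adapted càdlàg process satisfying (12). Observe that the exact constant in the exponent of (2) is needed here.

Fractional Brownian motion in its moving average representation has $\gamma(s,t)$ equal to a positive multiple of $(t-s)^{H+1/2}$. So Theorem 1 also yields the absence of arbitrage for this process proved in [4] and [10, Theorem 5], and extends it to unbounded perturbations.

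EXAMPLE 7. Let $V$ be adapted. Suppose that for some $\alpha>1/2$ and every $T$, its $\alpha$-Hölder seminorm on $[0,T]$ satisfies $E\exp\{\varepsilon\|V\|_\alpha^2\}<\infty$ for some $\varepsilon>0$. With $S=B$, the variable $\eta^{\alpha-1/2}\|V\|_\alpha$ is a modulus for the lags $\le\eta$, and it satisfies (4) when $\eta$ is small. Hence $B+V$ has no arbitrage in $\mathcal S$. By Lemma 1, neither has $e^{B+V}$.

In particular, $V$ may be any adapted fractional Brownian motion with $H>1/2$, whatever its joint law with $B$. Bender [2] obtained the conclusion for independent $V$, without a moment condition. Example 3 shows that for dependent $V$ path regularity alone is not enough.

**4. Bounded perturbations.** When $V$ is bounded, we can treat all continuous processes satisfying NFLVR, with no admissibility requirement. In this section $d=1$.

THEOREM 3. *Let $S$ be a continuous local martingale under some $Q\sim P$. Suppose that for all $0\le s<t$,*
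$$\liminf_{\varepsilon\downarrow0}\ \varepsilon\log Q\big([S,S]_t-[S,S]_s\le\varepsilon\big)=-\infty.\tag{13}$$
*Then the following are equivalent:*

(i) *$S$ has no arbitrage in $\Pi$;*

(ii) *$S+V$ has no arbitrage in $\Pi$ for every adapted càdlàg $V$ which is bounded on compact intervals.*

Condition (i) holds for every martingale, by Lemma 1 and optional sampling. Condition (13) follows from $(*)$. For $S=\int k\,dB$, it also follows from the condition $E\exp\{\lambda\int_0^Tk_u^{-2}du\}<\infty$ for all $\lambda$ and $T$, which is used in [13, Section 3.2]. This is because $(t-s)^2\le\int_s^tk_u^2\,du\int_s^tk_u^{-2}\,du$.

PROOF. Only the implication from (i) to (ii) needs proof. Suppose $S+V$ has an arbitrage in $\mathcal S^{3h}$. By Lemma 1, after replacing $(S,V)$ by $(-S,-V)$ if necessary, there are bounded stopping times with $\tau\ge\sigma+3h$ and a nonnull event $\Lambda\in\mathcal F_\sigma$ on which $S_\tau-S_\sigma\ge-c$, for a constant $c>0$. Choose a deterministic time $s$ and a constant $c'>0$ such that
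$$\Lambda'=\Lambda\cap\{\sigma\le s\le\sigma+h\}\cap\{S_s-S_\sigma\le c'\}\in\mathcal F_s$$
is nonnull. On $\Lambda'$ we have $\tau\ge s+2h$ and $S_\tau-S_s\ge1-b$, where $b=c+c'+1$.

Let $\rho=\inf\{t\ge s:S_t-S_s\le-b\}$ and $\Lambda''=\Lambda'\cap\{\rho\le s+h\}$. The strategy
$$1_{\Lambda''}1_{(\rho\wedge(s+h),\ \tau\vee(s+2h)]}\in\mathcal S^h$$
earns at least $1$ from $S$ on $\Lambda''$, and nothing elsewhere. By (i), $\Lambda''$ is null.

By the Dambis–Dubins–Schwarz theorem [15, Chapter V], on an extension of the space we can write $S_{s+t}-S_s=\beta_{[S,S]_{s+t}-[S,S]_s}$, where $\beta$ is a $Q$-Brownian motion independent of $\mathcal F_s$. Since $\Lambda''$ is null, $[S,S]_{s+h}-[S,S]_s\le\varepsilon$ a.s. on $\Lambda'\cap\{\inf_{u\le\varepsilon}\beta_u\le-b\}$. Therefore
$$Q\big([S,S]_{s+h}-[S,S]_s\le\varepsilon\big)\ge2Q(\Lambda')\,\bar\Phi(b/\sqrt\varepsilon).$$
The lower limit in (13) is then at least $-b^2/2$, a contradiction. □

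EXAMPLE 8. Let $S=\int B\,dB$, so that $S_t+t=(B_t^2+t)/2$ has an arbitrage in $\Pi$ [10, Example 2]. The Cameron–Martin formula [15, Chapter XI] gives
$$E\exp\Big\{-\frac{\gamma^2}2\int_t^{t+h}B_u^2\,du\Big\}\le(\cosh\gamma h)^{-1/2}.$$
Markov's inequality with $\gamma=h/(2\varepsilon)$ yields
$$P\big([S,S]_{t+h}-[S,S]_t\le\varepsilon\big)\le\sqrt2\,e^{-h^2/(8\varepsilon)}.$$
Thus it is not enough for the lower limit in (13) to be negative, even when $S$ is a martingale.

EXAMPLE 9. Let $S=\int k\,dB$, where $k=1$ with the following exception. If $B_1<1$, then $k_t=1/(2-t)$ from time $1$ until the first subsequent time $\tau$ at which $S$ reaches $1$. Since $\int_1^2(2-t)^{-2}dt=\infty$, we have $\tau<2$. Put $\tau=1$ if $B_1\ge1$. Then $S$ is a continuous local martingale satisfying $(*)$, and $1_{(0,\tau]}\in\Pi$ earns at least $1$. So condition (i) of Theorem 3 is not automatic, and admissibility cannot be dropped from the last sentence of Theorem 1.
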